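\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{lemmaB}{Lemma B}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newtheorem*{not*}{Notation}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Almost Euclidean sections of the cross-polytope
from shifts of random sign vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lovett and Sodin showed that $O(N)$ random bits and $O(\log^2 N)$ memory
suffice to generate an almost Euclidean subspace of $\ell_1^N$ of any
proportional dimension. We give a short self-contained proof, in which the
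subspace is the kernel of a sign matrix defined by one formula. It uses fewer
than $2N$ random bits and $O(\log N)$ memory, and the distortion has the
optimal order.
\end{abstract}

\section{Introduction}

Every $x\in\R^N$ satisfies $\|x\|_1\le\sqrt N\|x\|_2$. By theorems of Figiel,
Lindenstrauss and Milman \cite{FLM} and Kashin \cite{Kash}, this inequality can
be reversed on a large subspace: for $0<\eta<1$ there are $c_\eta>0$ and, for
all large $N$, a subspace $E\subset\R^N$ of dimension at least $\eta N$ with
\begin{equation}\label{emb}
c_\eta\sqrt N\,\|x\|_2\le\|x\|_1\le\sqrt N\,\|x\|_2\qquad(x\in E).
\end{equation}
Garnaev and Gluskin \cite{GG} found the best possible order of $c_\eta$, namely
$\sqrt{\xi/\log(e/\xi)}$, where $\xi=1-\eta$.

These subspaces are random, and one may ask how much randomness they require.
Artstein-Avidan and Milman \cite{AM} used $O(N\log N)$ random bits. Lovett and
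Sodin \cite{LS} used $O(N)$ bits and $O(\log^2N)$ memory, with $c_\eta$ of order
$\xi/\sqrt{\log(1/\xi)}$ for small $\xi$. Their proof combines limited
independence, an operator norm estimate, random walks on expanders and
Sch\"utt's covering theorem.

Later Guruswami, Lee and Wigderson \cite{GLW} brought the number of bits down to
$N^\gamma$ for any fixed $\gamma>0$, and Indyk and Szarek \cite{IS} did so with
tensor products alone. The argument of \cite{IS} is the simplest earlier route
to $O(N)$ bits that we know. It is a reduction to Kashin's theorem: if
$F\subset\R^{\sqrt N}$ satisfies (\ref{emb}), then so does $F\otimes F$, with
the constant squared.

In this note we prove the theorem of Lovett and Sodin directly, in the
following stronger form.

\begin{thm}\label{main}
Let $0<\eta<1$, $\xi=1-\eta$ and $N\ge4/\xi$. With fewer than $2N$ random bits,
each read once, and $O(\log N)$ memory, one can generate in polynomial time a
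sign matrix whose kernel $E$ has dimension at least $\eta N$ and satisfies
(\ref{emb}) with
\[ c_\eta=\frac1{150}\sqrt{\frac{\xi}{\log(2e/\xi)}}\,, \]
except with probability at most $e^{-\xi N/240}$.
\end{thm}

A remark in Section~\ref{constr} makes the dimension exactly
$\lceil\eta N\rceil$. The proof consists of three short computations and a
union bound. It involves no expanders, operator norms or covering theorems. Nor
does it assume Kashin's theorem, which it reproves with the Garnaev--Gluskin
constant.

The columns of our matrix $A$ are signed shifts of random sign vectors. Thus
$Ay=M\eps$, where $\eps$ lists the random signs and the matrix $M$ depends only
on $y$. The shifts are chosen so that, {\em for every $y\neq0$}, the singular
values of $M$ are well spread. As a result $Ay$ is exponentially unlikely to be
short, just as if the entries of $A$ were independent.

Matrices made of all the time-frequency shifts of a random vector were studied
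by Pfander, Rauhut and Tropp \cite{PRT} and by Krahmer, Mendelson and Rauhut
\cite{KMR}. The work closest to ours in method is that of Mendelson, Rauhut and
Ward \cite{MRW} on partial circulant matrices, which also combines a lower bound
for $\|M\eps\|_2$ with Maurey's empirical method. In the proportional regime
these estimates lose logarithmic factors. What appears to be new here is taking
the shifts along a Sidon set, which removes both this loss and the need for
chaining.

\begin{not*}
Logarithms are natural. A random sign takes the values $\pm1$ with probability
$1/2$ each. The Hilbert--Schmidt norm of a matrix is
$\|M\|_{HS}=(\Tr MM^\top)^{1/2}$.
\end{not*}

\section{Construction}\label{constr}

Let $n=2^r$ with $2\le n\le N$, and let $\F$ be the field with $n$ elements.
Choosing a basis, we identify $\F$ with $\mathrm{GF}(2)^r$, and we write
$\langle u,v\rangle$ for the dot product modulo~$2$. The coordinates of $\R^n$
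are indexed by $\F$.

\begin{dfn}
For $v\in\F$, the signed shift $U_v:\R^n\to\R^n$ is given by
\[ (U_vf)(u)=(-1)^{\langle u,v^3\rangle}f(u+v). \]
\end{dfn}

Let $m=\lceil N/n\rceil$, and let $\eps_1,\dots,\eps_m\in\{-1,1\}^n$ be vectors
whose $mn<2N$ coordinates are independent random signs. The columns of $A$ are
the first $N$ of the vectors $U_v\eps_l$, where $1\le l\le m$ and $v\in\F$. In
other words,
\begin{equation}\label{matrix}
A_{u,(l,v)}=(-1)^{\langle u,v^3\rangle}\,\eps_l(u+v).
\end{equation}

The reason for the cubes is the following deterministic estimate, proved in
Section~\ref{traces}.

\begin{lemma}\label{tracelemma}
If $y\in\R^n$ and $M=\sum_{v\in\F}y_vU_v$, then
\[ \Tr MM^\top=n\|y\|_2^2\qquad\text{and}\qquad
   \|MM^\top\|_{HS}\le\sqrt{3n}\,\|y\|_2^2. \]
\end{lemma}

In Section~\ref{single} we combine it with a lower tail bound for quadratic
forms and obtain:

\begin{lemma}\label{singlelemma}
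For every $y\in\R^N$,
\[ \P\left\{\|Ay\|_2<\tfrac12\sqrt n\,\|y\|_2\right\}\le e^{-n/60}. \]
\end{lemma}

Here is the geometric part of Theorem~\ref{main}.

\begin{thm}\label{kernel}
With probability at least $1-e^{-n/120}$, every $x\in\Ker A$ satisfies
\[ \|x\|_1\ge\frac1{100}\sqrt{\frac n{\log(eN/n)}}\;\|x\|_2. \]
\end{thm}

To pass from single vectors to the whole kernel we use Maurey's empirical
method, following Oliveira \cite{Ol} and Lecu\'e and Mendelson \cite{LeM}. Let
$Y_k$ be the set of sums of $k$ vectors from $\{\pm e_1,\dots,\pm e_N\}$, with
repetitions allowed; here $e_1,\dots,e_N$ is the standard basis of $\R^N$.

\begin{lemmaB}
Let $\rho,R>0$, and let $B$ be a matrix with $N$ columns, each of Euclidean
length at most $R$. If $\|By\|_2\ge\rho\|y\|_2$ for all $y\in Y_k$, then
\[ \|x\|_1\ge(\rho/R)\sqrt k\,\|x\|_2\qquad\text{for all }x\in\Ker B. \]
\end{lemmaB}

Its proof is given in Appendix~\ref{appB}.

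\begin{proof}[Proof of Theorem~\ref{kernel}]
Put $L=\log(eN/n)\ge1$, $\kappa=n/(1200L)$ and $k=\lfloor\kappa\rfloor$. If
$\kappa<1$, the claim follows from $\|x\|_1\ge\|x\|_2$. Otherwise
$k\ge\kappa/2$ and $|Y_k|\le\binom{2N+k-1}{k}\le(9N/k)^k$. Since $t\log(9N/t)$
increases on $(0,N]$ and $\log L\le L-1$,
\[ \log|Y_k|\le\kappa\log\frac{9N}{\kappa}
   =\kappa\,(\log10800+\log L+L-1)\le10\kappa L=\frac n{120}. \]
By Lemma~\ref{singlelemma} and the union bound, with probability at least
$1-e^{-n/120}$ we have $\|Ay\|_2\ge\frac12\sqrt n\|y\|_2$ for all $y\in Y_k$.
The columns of $A$ have length $\sqrt n$, so Lemma~B gives
$\|x\|_1\ge\frac12\sqrt k\|x\|_2$ on $\Ker A$. Finally,
$\frac12\sqrt k\ge\sqrt{n/(9600L)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n$ be the power of $2$ with $\xi N/2<n\le\xi N$. Then
$\dim\Ker A\ge N-n\ge\eta N$, and Theorem~\ref{kernel} gives the stated constant
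and probability.

To generate $A$, find an irreducible polynomial of degree $r$ over
$\mathrm{GF}(2)$ by exhaustive search and trial division. This search, and the
arithmetic in $\F$ that it provides, take $O(r)$ bits of memory and time
polynomial in $n$. Then, for each $l\le m$ and $w\in\F$ in turn, read the random
sign $\eps_l(w)$ and output, with their positions, the entries that depend on it:
\[ A_{v+w,(l,v)}=(-1)^{\langle v+w,v^3\rangle}\eps_l(w), \]
for all $v$ such that $(l,v)$ is a column of $A$. Every entry is output exactly
once, and only $l$, the current sign and $O(1)$ strings of length $O(r)$ are
stored.
\end{proof}

Thus the matrix is produced diagonal by diagonal. If the random bits may be read
more than once, (\ref{matrix}) gives the entries in any order within the same
memory.

\begin{rmk*}
To make the dimension exactly $\lceil\eta N\rceil$, pad $2A$ with zero rows until
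it has $\lfloor\xi N\rfloor$ rows, and add $1$ to each entry of the main diagonal.
The resulting integer matrix $B$ equals $(I\,|\,0)$ modulo $2$, so it has full
row rank. Also $\|By\|_2\ge2\|Ay\|_2-\|y\|_2$. Hence, on the same event as above,
Lemma~B applies to $B$ with $\rho=\sqrt n-1$ and $R=2\sqrt n+1$. As $n\ge4$, we
have $\rho/R\ge1/5$, and $\Ker B$ satisfies (\ref{emb}) with constant
$\frac25c_\eta$.
\end{rmk*}

\section{Traces of products of signed shifts}\label{traces}

\begin{proof}[Proof of Lemma~\ref{tracelemma}]
For $s,t\in\F$ let $(W_{s,t}f)(u)=(-1)^{\langle u,t\rangle}f(u+s)$, so that
$U_v=W_{v,v^3}$ and $W_{0,0}=I$. Directly from the definition,
\[ W_{s,t}W_{s',t'}=\pm W_{s+s',t+t'},\qquad
   W_{s,t}^\top=W_{s,t}^{-1}=\pm W_{s,t}, \]
and $\Tr W_{s,t}=0$ unless $s=t=0$. In particular, $\Tr U_aU_b^\top$ is $n$ for
$a=b$ and $0$ otherwise, which proves the first assertion. Next,
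\[ \|MM^\top\|_{HS}^2
   =\sum_{a,b,c,d\in\F}y_ay_by_cy_d\,\Tr\big(U_aU_b^\top U_cU_d^\top\big). \]
The trace is $\pm n$ if $a+b+c+d=a^3+b^3+c^3+d^3=0$, and vanishes otherwise. In
characteristic $2$ these equations give
\[ 0=a^3+b^3+c^3+(a+b+c)^3=(a+b)(b+c)(c+a). \]
So two of $a,b,c$ are equal, and the third equals $d$. For each of these three
pairings the absolute values of the terms add up to $n\|y\|_2^4$. Hence the sum
is at most $3n\|y\|_2^4$.
\end{proof}

\begin{rmk*}
We have used that $\{(v,v^3)\}$ is a Sidon set, a fact familiar from BCH codes.
The computation is Rudin's fourth moment argument \cite{Ru}, with the Pauli
matrices $W_{s,t}$ in place of characters; see Harcharras \cite{Ha} for other
noncommutative versions. The signs are essential: without them, $M$ would have
rank one for $y=(1,\dots,1)$.
\end{rmk*}

\section{Lower tail for a fixed vector}\label{single}

We need the following one-sided inequality of Hanson--Wright type. Its Gaussian
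counterpart is in Laurent and Massart \cite{LaM}, and a proof is given in
Appendix~\ref{appA}.

\begin{lemmaA}
Let $M\ne0$ be a real matrix, $G=MM^\top$, and let $\eps$ be a vector of
independent random signs. Then, for $h\ge0$,
\[ \P\left\{\|M\eps\|_2^2\le\Tr G-h\right\}
   \le\exp\left(-\frac{h^2}{\pi^2\|G\|_{HS}^2}\right). \]
\end{lemmaA}

\begin{proof}[Proof of Lemma~\ref{singlelemma}]
We may assume that $\|y\|_2=1$. Set $y_{l,v}=0$ if $(l,v)$ is not a column of
$A$, and let $M_l=\sum_vy_{l,v}U_v$. Then
\[ Ay=\sum_lM_l\eps_l=M\eps,\qquad\text{where }
   M=(M_1|\cdots|M_m),\quad\eps=(\eps_1,\dots,\eps_m). \]
Here $G=MM^\top=\sum_lM_lM_l^\top$. By Lemma~\ref{tracelemma} and the triangle
inequality, $\Tr G=n$ and $\|G\|_{HS}\le\sqrt{3n}$. Lemma~A with $h=3n/4$ bounds
the probability in question by $\exp(-3n/(16\pi^2))\le e^{-n/60}$.
\end{proof}

\appendix

\section{Proof of Lemma A}\label{appA}

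Write $D(z)=\Tr G-\|Mz\|_2^2$. Let $g$ be a standard Gaussian vector, and take
$\eps_i=\sgn g_i$. Then $\E[g_i^2\,|\,\eps]=1$, and
$\E[g_ig_j\,|\,\eps]=\frac2\pi\eps_i\eps_j$ for $i\ne j$. The diagonal terms of
the quadratic form cancel against $\Tr G=\Tr M^\top M$, so
$\E[D(g)\,|\,\eps]=\frac2\pi D(\eps)$.

Let $\lambda_i\ge0$ be the eigenvalues of $G$. By Jensen's inequality and the
rotation invariance of $g$, for $\theta\ge0$,
\[ \E\,e^{2\theta D(\eps)/\pi}\le\E\,e^{\theta D(g)}
   =\prod_i\frac{e^{\theta\lambda_i}}{\sqrt{1+2\theta\lambda_i}}
   \le\prod_ie^{\theta^2\lambda_i^2}=e^{\theta^2\|G\|_{HS}^2}, \]
because $\frac12\log(1+2t)\ge t-t^2$ for $t\ge0$. Markov's inequality with
$\theta=h/(\pi\|G\|_{HS}^2)$ gives the stated bound on $\P\{D(\eps)\ge h\}$.
\qed

\section{Proof of Lemma B}\label{appB}

Let $x\in\Ker B$ with $\|x\|_1=1$. Let $z_1,\dots,z_k$ be independent random
vectors, each equal to $\sgn(x_j)e_j$ with probability $|x_j|$. Their sum $y$
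lies in $Y_k$, and $\E y=kx$. The vectors $Bz_i$ are independent, have mean
$Bx=0$ and have length at most $R$. Therefore
\[ \rho^2k^2\|x\|_2^2\le\rho^2\,\E\|y\|_2^2\le\E\|By\|_2^2
   =\sum_{i=1}^k\E\|Bz_i\|_2^2\le kR^2, \]
that is, $(\rho/R)\sqrt k\,\|x\|_2\le1$. \qed

\end{document}
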